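# A short proof of the sharp Gaussian tail bound for Rademacher sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bentkus and Dzindzalieta found the best constant, $c_*\approx 3.18$, in the comparison between the tail of a normalized Rademacher sum and the Gaussian tail. We give a short, self-contained proof. The Berry–Esseen theorem and the two-variable analysis that they use in the critical range are replaced by Markov's inequality for $(tS-\sin tS)^2$.

## 1. Introduction

Let $\varepsilon_1,\dots,\varepsilon_n$ be independent random signs, with $\mathbb P(\varepsilon_i=\pm1)=1/2$. For real numbers $a_1,\dots,a_n$, put $S=\sum_i a_i\varepsilon_i$. Let $\varphi$ be the standard normal density and let $I(x)=\int_x^\infty\varphi(u)\,du$.

**Theorem** (Bentkus and Dzindzalieta [2]). *If $\sum_i a_i^2\le1$, then for every real $x$,*
$$
\mathbb P(S\ge x)\le c_*I(x),\qquad\text{where } c_*=\frac1{4I(\sqrt2)}=3.178\ldots \tag{1}
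$$
*The constant is best possible: equality holds for $S=(\varepsilon_1+\varepsilon_2)/\sqrt2$ and $x=\sqrt2$.*

### Previous results

Pinelis [5] proved (1) with the constant $2e^3/9\approx4.46$. Bobkov, Götze and Houdré [3] found a short induction on $n$ that gives about $12.01$. Their argument reduces the problem, for any constant, to the range $x\le\sqrt3$. Bentkus [1] obtained about $4.00$ and conjectured the optimal value. Pinelis [6] reached about $1.01c_*$ with a computer-assisted proof.

Symmetry and Chebyshev's inequality suffice for $x\le\sqrt2$, so the difficulty lies in the range $\sqrt2<x<\sqrt3$. The only earlier proof of the sharp bound that I know is that of [2]. In this range it divides the pairs $(x,\max_i|a_i|)$ into three regions:

- The first uses the Berry–Esseen theorem for non-identically distributed summands, with a good explicit constant. The authors use $0.56$ and remark that $0.958$ would suffice.
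- The second combines the induction hypothesis with a two-level Chebyshev inequality, and needs four calculus lemmas.
- The third uses the two-level Chebyshev inequality and a fifth calculus lemma.

### What is new

We treat the whole critical range with the following estimate, whose proof involves neither induction nor the normal distribution.

**Proposition.** *If $\sum_i a_i^2=1$ and $1<x\le\sqrt3$, then*
$$
\mathbb P(S\ge x)\le\frac1{4(x^2-1)}. \tag{2}
$$

This is an equality at both ends of the critical range: at $x=\sqrt2$ for two equal weights, and at $x=\sqrt3$ for three.

The bound (2) is implicit in [2] on the third region, where $\max_i|a_i|\ge(3-2\sqrt2)x$. Case 1 below is a streamlined version of that argument. The new step is Case 2, a second-moment computation that gives the same bound for all remaining weights. It removes the first two regions, and with them the Berry–Esseen theorem and four of the calculus lemmas. Log-concavity of $I$ replaces the fifth.

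For $x>\sqrt3$ we use the induction of [3], as [2] does, but we include its proof. No result from the cited papers is assumed.

## 2. Proof of the Proposition

Put $a=\max_i|a_i|$ and $d=x^2-1$. Since $1<x^2\le3$,
$$
0<d\le\tfrac23x^2\le2. \tag{3}
$$

**Case 1: $a\ge x/6$.** If $a=1$, then $|S|=1<x$ and there is nothing to prove. Otherwise write $S=a\varepsilon+Y$, where $\varepsilon$ is a random sign and $Y$ is symmetric, independent of $\varepsilon$, with $\mathbb EY^2=1-a^2$. Put $m=d(1-a^2)>0$. Then
$$
(x-a)^2=m+(1-ax)^2\ge m,\qquad (x+a)^2\ge\tfrac{49}{36}x^2\ge\tfrac43x^2\ge2d\ge2m .
$$
Condition on $\varepsilon$, and use the symmetry of $Y$ and the fact that $x-a>0$:
$$
\begin{aligned}
4\,\mathbb P(S\ge x)&=\mathbb P(|Y|\ge x-a)+\mathbb P(|Y|\ge x+a)\\
&\le\mathbb P(Y^2\ge m)+\mathbb P(Y^2\ge2m)\le\frac{\mathbb EY^2}{m}=\frac1d .
\end{aligned}
$$
The last inequality holds because $\mathbf 1_{\{z\ge1\}}+\mathbf 1_{\{z\ge2\}}\le z$ for $z\ge0$.

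**Case 2: $a<x/6$.** Put $t=3\pi/(2x)$, so that $2ta<\pi/2$. The characteristic function
$$
\psi(u)=\mathbb E\cos(uS)=\prod_i\cos(a_iu)
$$
is nonnegative and nonincreasing on $[0,2t]$, because each factor is. Since $\psi'(t)=-\mathbb E[S\sin tS]$, expanding the square gives
$$
\mathbb E(tS-\sin tS)^2=t^2+2t\,\psi'(t)+\frac{1-\psi(2t)}2\le t^2+\frac12 .
$$
The function $u-\sin u$ is odd and increasing. Hence $|S|\ge x$ implies
$$
(tS-\sin tS)^2\ge(tx-\sin tx)^2=\left(\tfrac{3\pi}2+1\right)^2>5.7^2>32 .
$$
By (3) and $\pi^2<10$, we also have $d\,(t^2+\frac12)\le\frac32\pi^2+1<16$. Symmetry and Markov's inequality now give
$$
\mathbb P(S\ge x)=\frac12\,\mathbb P(|S|\ge x)\le\frac{t^2+\frac12}{64}<\frac1{4d}. \qquad\blacksquare
$$

## 3. Proof of the Theorem

The tabulated values
$$
I(0)=\tfrac12,\quad I(1)=0.1586\ldots,\quad I(\sqrt2)=0.0786\ldots,\quad I(\sqrt3)=0.0416\ldots
$$
and the definition of $c_*$ show that
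$$
c_*I(\sqrt k)\ge2^{-k}\qquad(k=0,1,2,3). \tag{4}
$$
The case $k=0$ gives (1) for $x\le0$. For $x>0$ the case $S=0$ is trivial, and otherwise rescaling $S$ to have variance $1$ can only increase $\mathbb P(S\ge x)$. So we assume from now on that $x>0$ and $\sum_i a_i^2=1$.

### Step 1: the range $0<x\le\sqrt3$

For $0<x\le1$, symmetry and (4) give $\mathbb P(S\ge x)\le\frac12\le c_*I(x)$.

On $[1,\sqrt2]$, symmetry and Chebyshev's inequality give $\mathbb P(S\ge x)\le1/(2x^2)$. On $[\sqrt2,\sqrt3]$ we have (2). It therefore suffices to show that
$$
2c_*x^2I(x)\ge1\ \text{ on }[1,\sqrt2],\qquad
4c_*(x^2-1)I(x)\ge1\ \text{ on }[\sqrt2,\sqrt3]. \tag{5}
$$

The function $I$ is log-concave. Indeed, $I(x)/\varphi(x)=\int_0^\infty e^{-xu-u^2/2}\,du$ is decreasing, so $(\log I)'=-\varphi/I$ is decreasing. The functions $x^2$ and $(x-1)(x+1)$ are also log-concave on the intervals concerned. Thus each left-hand side in (5) is log-concave, and so attains its minimum at an endpoint. At the endpoints, (5) is exactly (4) for $k=1,2,3$.

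### Step 2: the range $x>\sqrt3$

This step is due to Bobkov, Götze and Houdré [3]. Fix $x>\sqrt3$. For $0\le a<1$ put
$$
A=\frac{x-a}{\sqrt{1-a^2}},\qquad B=\frac{x+a}{\sqrt{1-a^2}} .
$$
We claim that
$$
I(A)+I(B)\le2I(x). \tag{6}
$$
Equality holds at $a=0$, so it suffices to show that
$$
\frac{\partial}{\partial a}\bigl(I(A)+I(B)\bigr)=\frac{(1-ax)\varphi(A)-(1+ax)\varphi(B)}{(1-a^2)^{3/2}}
$$
is nonpositive. This is clear if $ax\ge1$. If $ax<1$, the inequalities $x^{2k}\ge3^k\ge2k+1$ give
$$
\log\frac{1+ax}{1-ax}=2ax\sum_{k\ge0}\frac{x^{2k}}{2k+1}\,a^{2k}\ge\frac{2ax}{1-a^2}=\frac{B^2-A^2}2=\log\frac{\varphi(A)}{\varphi(B)} .
$$
This proves (6).

We now prove (1), for all real $x$ at once, by induction on $n$. The range $x\le\sqrt3$ is already settled for every $n$, so let $x>\sqrt3$ and put $a=|a_n|$. If $a=1$, and in particular if $n=1$, then $\mathbb P(S\ge x)=0$. Otherwise the induction hypothesis applies to $X=(1-a^2)^{-1/2}\sum_{i<n}a_i\varepsilon_i$. Conditioning on $\varepsilon_n$ and using (6), we obtain
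$$
\mathbb P(S\ge x)=\frac{\mathbb P(X\ge A)+\mathbb P(X\ge B)}2\le c_*\,\frac{I(A)+I(B)}2\le c_*I(x).
$$

Finally, $\mathbb P\bigl((\varepsilon_1+\varepsilon_2)/\sqrt2\ge\sqrt2\bigr)=\frac14=c_*I(\sqrt2)$, so the constant cannot be lowered. $\blacksquare$

## 4. Remarks

**The choice of test function.** Chebyshev's bound for $\mathbb P(|S|\ge x)$ is attained only when $S$ takes values in $\{0,\pm x\}$, and a sum with small weights is far from that. Subtracting $\sin tS$ from $tS$ exploits this. The choice $tx=3\pi/2$ raises the threshold by a full unit, while the second moment grows by at most $1/2$. Using $\prod_i\cos(a_iu)$ for small weights and a separate argument for a large weight is a classical plan; see Haagerup [4]. Here we need only the signs of $\psi'(t)$ and $\psi(2t)$.

**The numerical input.** Values of $I$ enter only through (4), and the proof works for any constant that satisfies those four inequalities. They are also necessary, because $k$ equal weights give $\mathbb P(S\ge\sqrt k)=2^{-k}$ (take $S=0$ for $k=0$). So the argument shows, without evaluating $I$ anywhere, that the best constant is
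$$
\max_{k\in\{0,1,2,3\}}\frac{2^{-k}}{I(\sqrt k)} .
$$
The tabulated values serve only to show that the maximum occurs at $k=2$.
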